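\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf An Elementary Proof of the Hopf Lemma\\ for Holomorphic Maps into Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Zhang and Zhu recently proved that a holomorphic map from a smooth Levi-nondegenerate hypersurface into a hyperquadric of the same positive signature is either CR transversal or totally degenerate, in any codimension. Their proof uses a rescaling adapted to a Witt decomposition, the rigidity theorem of Baouendi and Huang, and an analyticity theorem of Malgrange. We give a short proof that needs none of the three. It rests on linear algebra, the rank theorem and the identity theorem.
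\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32H02; Secondary 32V30.}
\footnotetext{Key words and phrases. CR transversality, hyperquadric, Hermitian form, isotropic subspace.}}

\section{Introduction}

Let $F$ be a holomorphic map sending a smooth real hypersurface $M_1\subset\CC^n$ into a smooth real hypersurface $M_2\subset\CC^N$. The map is called \emph{CR transversal} at $p\in M_1$ if
\[
T^{1,0}_{F(p)}M_2+dF_p\bigl(T^{1,0}_p\CC^n\bigr)=T^{1,0}_{F(p)}\CC^N,
\]
and \emph{totally degenerate} at $p$ if it sends a whole neighborhood of $p$ in $\CC^n$ into $M_2$. For strongly pseudoconvex hypersurfaces, the classical Hopf lemma shows that one of these two cases must occur. We are concerned with the same alternative for indefinite Levi forms. The model hypersurfaces are the hyperquadrics
\[
\HH^N_\ell=\bigl\{(Z,W)\in\CC^{N-1}\times\CC:\ \rho_N:=\im W-|Z|_\ell^2=0\bigr\},
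\]
where, in any number of variables,
\[
\langle x,y\rangle_\ell=-\sum_{j\le\ell}x_jy_j+\sum_{j>\ell}x_jy_j,
\qquad |x|^2_\ell=\langle x,\bar x\rangle_\ell .
\]

Baouendi--Huang \cite{BH05} established the alternative for maps between hyperquadrics of the same positive signature, as part of their rigidity theorem. They conjectured it for all real-analytic Levi-nondegenerate hypersurfaces of the same signature. Transversality at generic points was obtained by Baouendi--Ebenfelt--Rothschild \cite{BER07}; see also Ebenfelt--Son \cite{ES12}. For hyperquadric targets, the conjecture was proved by Huang--Zhang \cite{HZ15} when $N-n<(n-1)/2$, and by Huang--Zhu when $N-n<n-1$ (see the account in \cite{HZZ26}). Huang--Zhang--Zhu \cite{HZZ26} then disproved it for general targets and settled the hyperquadric case completely.

\begin{theorem}[Huang--Zhang--Zhu]\label{main}
Let $p$ be a point of a smooth Levi-nondegenerate hypersurface $M_\ell\subset\CC^n$ of signature $\ell$, where $N\ge n\ge3$ and $0<\ell\le(n-1)/2$. Let $F$ be a holomorphic map near $p$ that sends $M_\ell$ into $\HH^N_\ell$. Unless $F$ is totally degenerate at $p$, it is CR transversal at $p$ and is a local CR embedding there.
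\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of Theorem \ref{main}. The proof has two parts.

In the first part we write $\rho_N\circ F=a\rho_{M_\ell}$, where $\rho_{M_\ell}$ defines $M_\ell$, and take the lowest weighted homogeneous term $a^{(r)}$ of $a$. Following the strategy of \cite{HZZ26}, we look for a polynomial map $P$ between hyperquadrics for which the corresponding factor is $a^{(r)}$. In \cite{HZZ26}, $P$ is a limit of rescalings of $F$, and most of the work goes into making these converge. This takes a filtered isotropic subspace, a Witt decomposition, order estimates for the components of $F$, and hyperbolic dilations. We take no limit of maps. We only use that a limit of Hermitian forms with at most $\ell$ negative eigenvalues has at most $\ell$ negative eigenvalues, and we obtain $P$ by diagonalizing the limit form. Since only Taylor coefficients enter, Malgrange's theorem is not needed to treat smooth $M_\ell$. This part is Section \ref{sec:main}. Describing maps into hyperquadrics by the signature of a coefficient matrix is a familiar device; see D'Angelo--Lebl \cite{DL} and Grundmeier--Lebl--Vivas \cite{GLV}.

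The second part is the transversality of $P$, which is quoted from \cite{BH05} in \cite{HZZ26}. We prove it directly in Section \ref{sec:poly}, by showing that $P$ maps lines into lines. The idea of reaching lines through the maximal linear subspaces of a hyperquadric comes from the geometric approach to rigidity of Ng \cite{Ng13} and Gao--Ng \cite{GN}, and our first step is a standard use of Segre varieties in the manner of Webster \cite{We77}. Unlike \cite{GN}, we intersect the subspaces before continuing analytically, so that no Grassmannian or Shilov boundary appears. Also, one differentiation takes the place of the classification of maps that preserve lines.

\section{Isotropic subspaces and the mapping equation}\label{sec:pre}

This section fixes notation and recalls some standard facts. Throughout, $0<\ell\le(n-1)/2$.

A complex linear subspace $E\subset\CC^k$, $k\ge\ell$, is \emph{totally isotropic} if $|x|^2_\ell=0$ for all $x\in E$. The projection onto the first $\ell$ coordinates is then injective on $E$, so
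\begin{equation}\label{dim}
\dim E\le\ell .
\end{equation}

\begin{lemma}\label{two}
If $0\ne\xi\in\CC^{n-1}$ and $|\xi|^2_\ell=0$, then $\CC\xi=E_+\cap E_-$ for some totally isotropic subspaces $E_\pm\subset\CC^{n-1}$ of dimension $\ell$.
\end{lemma}

\begin{proof}
Write $\xi=(\xi',\xi'')\in\CC^\ell\times\CC^{n-1-\ell}$. The two parts have the same nonzero Euclidean length, and $n-1-\ell\ge\ell$. Hence there is a linear Euclidean isometry $U_+:\CC^\ell\to\CC^{n-1-\ell}$ with $U_+\xi'=\xi''$. Let $U_-$ be equal to $U_+$ on $\CC\xi'$ and to $-U_+$ on its orthogonal complement. Take for $E_\pm$ the graph of $U_\pm$.
\end{proof}

We use coordinates $(z,w)\in\CC^{n-1}\times\CC$, and give $z,\bar z$ weight $1$ and $w,\bar w$ weight $2$. For a smooth function $h$, we denote by $h^{(\nu)}$ the part of weight $\nu$ in its Taylor series at $0$.

Let $M_\ell$, $p$ and $F=(f,g)$ be as in Theorem \ref{main}, where $g$ is the last component. After a Heisenberg translation of the target we have $F(p)=0$. After the usual affine and quadratic changes of coordinates in the source, $p=0$ and $M_\ell$ has a smooth defining function with
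\[
\rho_{M_\ell}=\rho_n+\text{terms of weight at least }3,\qquad \rho_n=\im w-|z|^2_\ell .
\]
Since $\rho_N\circ F$ vanishes on $M_\ell$, there is a smooth real function $a$ near $0$ such that
\begin{equation}\label{map}
\im g-|f|^2_\ell=a\,\rho_{M_\ell}.
\end{equation}
CR transversality at $0$ means that $\partial(\rho_N\circ F)(0)\ne0$, that is, $a(0)\ne0$.

\begin{lemma}\label{imm}
We have $a(0)\ne0$ if and only if $dF_0$ is injective.
\end{lemma}

\begin{proof}
The terms of weight at most $2$ in \eqref{map} give
\[
g^{(1)}=0,\qquad g^{(2)}=a(0)w,\qquad |f^{(1)}(z)|^2_\ell=a(0)|z|^2_\ell .
\]
If $a(0)\ne0$, the last Hermitian form is nondegenerate, so the linear map $f^{(1)}$ is injective. As $dg_0=a(0)\,dw$, so is $dF_0$. If $a(0)=0$, the image of $f^{(1)}$ is totally isotropic and has dimension at most $\ell<n-1$. Then $f^{(1)}(z)=0$ for some $z\ne0$, and $dF_0(z,0)=0$.
\end{proof}

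\section{Polynomial maps between hyperquadrics}\label{sec:poly}

In this section we prove the special case of the Baouendi--Huang theorem that we need. We use two forms of the identity theorem. A holomorphic polynomial that vanishes on a piece of a real hypersurface is zero. A polynomial identity in $x$ and $\bar x$ remains true when $\bar x$ is replaced by an independent variable (polarization).

\begin{lemma}\label{poly}
Let $P=(\phi,\psi):\CC^n\to\CC^{m-1}\times\CC$, $m\ge n$, be a holomorphic polynomial map with $P(0)=0$. Suppose that $\rho_m\circ P=b\rho_n$ for a real polynomial $b\not\equiv0$. Then $dP_0$ is injective.
\end{lemma}

\begin{proof}
For arbitrary points $p=(z,w)$ and $q=(\zeta,\omega)$ of $\CC^n$, polarization gives
\begin{equation}\label{pol}
K(p,\bar q):=\frac{\psi(p)-\ov{\psi(q)}}{2i}-\bigl\langle\phi(p),\ov{\phi(q)}\bigr\rangle_\ell
=b(p,\bar q)\Bigl(\frac{w-\bar\omega}{2i}-\langle z,\bar\zeta\rangle_\ell\Bigr).
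\end{equation}

\emph{Step 1: $dP$ is injective at generic points.}
If $K(q,\bar q)\ne0$, then $K(\cdot,\bar q)$ is a nonzero polynomial, and it depends only on $P(q)$. By \eqref{pol}, each point of the fiber $P^{-1}(P(q))$ supplies a factor of degree one of this polynomial, and distinct points supply nonproportional factors. So the fiber is finite. Such points $q$ are dense, so we may choose one at which the rank of $dP$ is maximal. By the rank theorem, that rank is $n$. Thus some $n\times n$ minor of $dP$ is a nonzero holomorphic polynomial. It follows that the open set $\Omega$ where $dP$ is injective is dense in $\CC^n$, and that $\Omega\cap\HH^n_\ell$ is dense in $\HH^n_\ell$.

\smallskip
\emph{Step 2: $P$ maps lines contained in $\HH^n_\ell$ into lines.}
Fix $p=(z,w)\in\Omega\cap\HH^n_\ell$. For $\xi\in\CC^{n-1}$ put $T\xi=(\xi,2i\langle\xi,\bar z\rangle_\ell)$, so that $\rho_n(p+T\xi)=-|\xi|^2_\ell$. Let $E\subset\CC^{n-1}$ be totally isotropic of dimension $\ell$. The affine space $\Pi=p+TE$ lies in $\HH^n_\ell$, so $K(q,\ov{q'})=0$ for all $q,q'\in\Pi$ by polarization. Taking differences of these equations, we get
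\begin{gather*}
\bigl\langle\phi(q)-\phi(p),\ov{\phi(q')-\phi(p)}\bigr\rangle_\ell=0,\\
\psi(q)-\psi(p)=2i\bigl\langle\phi(q)-\phi(p),\ov{\phi(p)}\bigr\rangle_\ell .
\end{gather*}
Hence the span of the vectors $P(q)-P(p)$, $q\in\Pi$, is a graph over a totally isotropic subspace, and has dimension at most $\ell$ by \eqref{dim}. It contains $dP_p(TE)$, which has dimension $\ell$, so the two spaces are equal. Therefore
\[
P(p+T\xi)-P(p)\in dP_p(TE)\qquad\text{for all }\xi\in E.
\]
Given $\xi\ne0$ with $|\xi|^2_\ell=0$, apply this to both subspaces $E_\pm$ of Lemma \ref{two}. Since $dP_p\circ T$ is injective, $P(p+T\xi)-P(p)$ is a multiple of $dP_p(T\xi)$.

\smallskip
\emph{Step 3: $P$ maps all lines into lines.}
Consider the holomorphic polynomial map
\[
\Phi(p;v)=\bigl(P(p+v)-P(p)\bigr)\wedge dP_p(v),\qquad p,v\in\CC^n .
\]
By Step 2 and continuity,
\begin{equation}\label{Phi}
\Phi\bigl(z,w;\,\xi,2i\langle\xi,\bar z\rangle_\ell\bigr)=0
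\end{equation}
whenever $\im w=|z|^2_\ell$ and $|\xi|_\ell^2=0$. For fixed $z$, the left side is holomorphic in $w$ and $\xi$. Here $w$ runs over a real line in $\CC$ and, independently, $\xi\ne0$ runs over a real hypersurface in $\CC^{n-1}$, which is nonempty because $0<\ell<n-1$. So \eqref{Phi} holds for all $z,w,\xi$. We may now replace $\bar z$ by an independent variable $\chi$. For $\xi\ne0$, the number $2i\langle\xi,\chi\rangle_\ell$ takes every complex value. Hence $\Phi\equiv0$, that is,
\begin{equation}\label{lines}
\bigl(P(q)-P(p)\bigr)\wedge dP_p(q-p)=0\qquad\text{for all }p,q\in\CC^n .
\end{equation}

\emph{Step 4: Conclusion.}
Suppose that $dP_0(v)=0$ with $v\ne0$. Evaluating \eqref{lines} and its $q$-derivative in the direction $v$ at $q=0$, we obtain
\[
P(p)\wedge dP_p(p)=0,\qquad P(p)\wedge dP_p(v)=0 .
\]
Choose $p\in\Omega$ with $P(p)\ne0$ and $p\notin\CC v$. Then $dP_p(p)$ and $dP_p(v)$ are linearly independent, yet both are multiples of $P(p)$. This is a contradiction.
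\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the normalization of Section \ref{sec:pre} and assume that $F$ is not totally degenerate at $0$. The left side of \eqref{map} is then a nonzero real-analytic germ, so the Taylor series of $a$ is not zero. Let $a^{(r)}$, $r\ge0$, be its nonzero part of lowest weight, and put $d=r+2$. By \eqref{map},
\begin{equation}\label{lead}
\im g-|f|^2_\ell=a^{(r)}\rho_n+\text{terms of weight greater than }d .
\end{equation}

Write $x=(z,w)$ and $f=\sum_{\alpha\ne0}f_\alpha x^\alpha$ with $f_\alpha\in\CC^{N-1}$, and let $[\alpha]$ be the weight of $x^\alpha$. For $\alpha,\beta\ne0$, the monomial $x^\alpha\bar x^\beta$ has coefficient $c_{\alpha\beta}=\langle f_\alpha,\ov{f_\beta}\rangle_\ell$ in $|f|^2_\ell$, and does not occur in $\im g$. So \eqref{lead} gives
\begin{equation}\label{van}
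c_{\alpha\beta}=0\qquad\text{if }[\alpha]+[\beta]<d .
\end{equation}
Let $I$ be the finite set of multi-indices with $0<[\alpha]<d$. For $t>0$, define a Hermitian form on $\CC^I$ by
\[
H_t(y)=\Bigl|\sum_{\alpha\in I}t^{[\alpha]-d/2}\,y_\alpha f_\alpha\Bigr|^2_\ell
=\sum_{\alpha,\beta\in I}t^{[\alpha]+[\beta]-d}\,c_{\alpha\beta}\,y_\alpha\bar y_\beta .
\]
The first expression shows that $H_t\ge0$ on a subspace of codimension at most $\ell$, so $H_t$ has at most $\ell$ negative eigenvalues. The second, together with \eqref{van}, shows that as $t\to0^+$ it converges to
\[
H_0(y)=\sum_{\alpha,\beta\in I,\ [\alpha]+[\beta]=d}c_{\alpha\beta}\,y_\alpha\bar y_\beta .
\]
By continuity of eigenvalues, $H_0$ also has at most $\ell$ negative eigenvalues. Diagonalizing it, and adding zero components where necessary, we can write $H_0(y)=|Ly|^2_\ell$ with a linear map $L:\CC^I\to\CC^{m-1}$ and some $m\ge n$.

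Set $\phi(x)=L\bigl((x^\alpha)_{\alpha\in I}\bigr)$ and $P=(\phi,g^{(d)})$. Then $P$ is a polynomial map, $P(0)=0$, and $|\phi|^2_\ell$ is the part of weight $d$ of $|f|^2_\ell$. Thus the terms of weight $d$ in \eqref{lead} read
\[
\rho_m\circ P=a^{(r)}\rho_n .
\]
By Lemma \ref{poly}, $dP_0$ is injective. Lemma \ref{imm}, applied to $P:\HH^n_\ell\to\HH^m_\ell$, gives $a^{(r)}(0)\ne0$. Hence $r=0$ and $a(0)\ne0$, so $F$ is CR transversal at $0$. By Lemma \ref{imm} again, $dF_0$ is injective, and $F$ is a local CR embedding.
\end{proof}

We end with a remark on the regularity used in the proof.

\begin{remark}
Analyticity of $F$ served only to ensure that $\rho_N\circ F$ has a nonzero Taylor series. The argument therefore applies unchanged when $F$ is a formal holomorphic map and $\rho_{M_\ell}$ and $a$ are real formal power series, normalized as in Section \ref{sec:pre}. In that setting, \eqref{map} implies that either $a=0$ or $a(0)\ne0$.
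\end{remark}

\end{document}
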